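# A short proof of the dilation theorem for Markov semigroups of Fourier multipliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arhancet proved that every weak\* continuous semigroup of selfadjoint unital completely positive Fourier multipliers on a locally compact group dilates to a group of weight-preserving automorphisms. We give a short proof of the full theorem, without crossed products or dual weights. We write the Plancherel weight as an ordinary operator trace with a cut-off. The dilating automorphisms preserve the trace and fix the cut-off, so they preserve the weight.

## 1. Introduction

Let $G$ be a locally compact group with identity $e$, left Haar measure $dr$ and modular function $\Delta$. No countability assumption is made. On $L^2(G)$ put
$$(\lambda_s\eta)(r)=\eta(s^{-1}r),\qquad (\rho_s\eta)(r)=\Delta(s)^{1/2}\eta(rs),\qquad m_f\eta=f\eta .$$
Let $\mathrm{VN}(G)=\lambda(G)''$, with Plancherel weight $\varphi_G$. A *Fourier multiplier* is a normal map $T$ on $\mathrm{VN}(G)$ with $T(\lambda_s)=\phi(s)\lambda_s$ for a continuous function $\phi$, its symbol. It is selfadjoint when $\phi$ is real. We abbreviate "normal semifinite faithful" to n.s.f.

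**Theorem** (Arhancet [2, Theorem 3.1]). *Let $(T_t)_{t\ge0}$ be a weak\* continuous semigroup of selfadjoint unital completely positive Fourier multipliers on $\mathrm{VN}(G)$. There are a von Neumann algebra $M$ with an n.s.f. weight $\varphi_M$, a weak\* continuous group $(U_t)_{t\in\mathbb R}$ of $\ast$-automorphisms of $M$, and a unital injective normal $\ast$-homomorphism $J\colon\mathrm{VN}(G)\to M$ such that*
$$\varphi_M\circ U_t=\varphi_M,\qquad \varphi_M\circ J=\varphi_G,\qquad \sigma_t^{\varphi_M}\circ J=J\circ\sigma_t^{\varphi_G}\qquad(t\in\mathbb R)$$
*and*
$$T_t=EU_tJ\qquad(t\ge0).$$
*Here $E\colon M\to \mathrm{VN}(G)$ is the faithful normal weight-preserving conditional expectation associated with $J$. Moreover:*

1. *if $G$ is discrete, $\varphi_M$ is a finite trace;*
2. *if $G$ is unimodular, $\varphi_M$ is a trace;*
3. *if $G$ is amenable, $M$ is injective.*

### Earlier work

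Ricard [11] dilated a single real Markov Schur multiplier by conjugating with a diagonal unitary. He noted that this also dilates the corresponding Fourier multipliers on discrete groups. Arhancet treated semigroups on discrete groups by ultraproducts [1], and then proved the theorem above using a Gaussian crossed product [2]. That is the simplest proof of the full statement known to me.

Later papers treat semigroups of measurable Schur multipliers [3], dilations with a filtration [4], and single multipliers on unimodular groups [7]. For single multipliers, Le Merdy and Zadeh [9] transfer dilations from Schur to Fourier multipliers when $G$ is compact, or discrete and amenable.

### What is new

The contribution is the proof. The Gaussian variables and the time shift are those of [2, 3], and the diagonal conjugation goes back to [11]. We build the flow on a type I algebra carrying an ordinary trace, and restrict it to the operators that are equivariant under right translations. The main new step is to control the weight on this subalgebra by a single formula, (6) below, valid for every $G$. This replaces the tools of [2] as follows.

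| Step | In [2] | Here |
|---|---|---|
| $M$ and $\varphi_M$ | crossed product, $\sigma$-strong\* integrals, dual weight | fixed points, and $\varphi_G\circ E$ |
| $E$ | Takesaki's existence theorem, then an Accardi–Cecchini theorem to compute it | a slice map |
| $U_t$ | cocycle perturbation, extension of automorphisms to crossed products, group law by cases | explicit conjugation and two one-line identities |
| $J$ preserves the weight | Pedersen–Takesaki uniqueness theorem | by definition |
| $U_t$ preserves the weight | modular group of the dual weight, Pedersen–Takesaki again | one line from (6) |
| Assertions 1–3 | quoted, or called folklore | proved directly |

Cut-off traces come from $L^2$-index theory for unimodular groups [5, 6], as does the idea of Step 4 below. I do not claim the cut-off formula itself as new. It is proved in §2 in the generality needed. Its special case $G$ compact, $f=1$ is the tool used for compact groups in [9].

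### Standard facts used

**Fact 1** ([10, §7.2], [13, §VII.3]). We have $\mathrm{VN}(G)=\rho(G)'$. For $x\in\mathrm{VN}(G)$ and $a\in L^2(G)$, write $x=\lambda(a)$ if $x\eta=a*\eta$ for all $\eta\in C_c(G)$. The Plancherel weight is the n.s.f. weight given by $\varphi_G(x^*x)=\|a\|_2^2$ if $x=\lambda(a)$, and $\varphi_G(x^*x)=\infty$ if there is no such $a$.

**Fact 2** ([12, §10], [13, §IX.4]). Let $E$ be a faithful normal conditional expectation onto a von Neumann subalgebra, and let $\varphi$ be an n.s.f. weight on that subalgebra. Then $\varphi\circ E$ is an n.s.f. weight, and its modular group extends that of $\varphi$. Moreover, $E$ is the only normal conditional expectation onto the subalgebra that preserves $\varphi\circ E$.

**Fact 3** ([13, Chapter XV]). A type I von Neumann algebra is injective, that is, it is the range of a norm-one projection from the algebra of all bounded operators on its Hilbert space.

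Tonelli's theorem will be applied only to functions vanishing outside a $\sigma$-compact set.

## 2. The Plancherel weight as a cut-off trace

For real $q\in C_c(G)$ put $\kappa(q)=\int_G q(s)^2\Delta(s)^{-1}\,ds$. Fix a real $f\in C_c(G)$ equal to $1$ near $e$, and write $\kappa=\kappa(f)>0$.

**Lemma.** *For every $y\in\mathrm{VN}(G)_+$ we have $\operatorname{Tr}(m_f\,y\,m_f)=\kappa\,\varphi_G(y)$ in $[0,\infty]$.*

*Proof.* Write $y=x^*x$ with $x\in \mathrm{VN}(G)$. The left side is the squared Hilbert–Schmidt norm $\|xm_f\|_{\mathrm{HS}}^2$.

An operator $\lambda(a)m_q$ has integral kernel $a(rs^{-1})\Delta(s)^{-1}q(s)$. Since $\int|a(rs^{-1})|^2dr=\Delta(s)\|a\|_2^2$, we get
$$\|\lambda(a)m_q\|_{\mathrm{HS}}^2=\kappa(q)\,\|a\|_2^2. \tag{1}$$
This proves the lemma when $\varphi_G(y)<\infty$. It remains to show that if $xm_f$ is Hilbert–Schmidt, then $x=\lambda(a)$ for some $a\in L^2(G)$.

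Choose a compact neighbourhood $C$ of $e$ with $f=1$ on $CC$, and a nonzero continuous $q\colon G\to[0,1]$ supported in $C$. Let $(h_i)$ be an approximate identity of nonnegative continuous functions of integral $1$, supported in $C$. Right convolution by $\eta\in C_c(G)$ is a bounded operator in $\rho(G)''$, so it commutes with $x$:
$$(xh_i)*\eta=x(h_i*\eta). \tag{2}$$
Thus $\lambda(xh_i)=x\lambda(h_i)$. Also $\lambda(h_i)m_q=m_f\lambda(h_i)m_q$, because the functions in the range of $\lambda(h_i)m_q$ are supported in $CC$. By (1),
$$\kappa(q)^{1/2}\|xh_i\|_2=\|x\,m_f\,\lambda(h_i)m_q\|_{\mathrm{HS}}\le\|xm_f\|_{\mathrm{HS}} .$$
So a subnet of $(xh_i)$ converges weakly to some $a\in L^2(G)$. Passing to the limit in (2) gives $a*\eta=x\eta$. ∎

## 3. Two classical constructions

**Schoenberg's Hilbert space.** Let $\phi_t$ be the symbol of $T_t$. Apply $T_t$ entrywise to the positive matrix $[\lambda_{r_i}\lambda_{r_j}^*]$ and conjugate by $\operatorname{diag}(\lambda_{r_i}^*)$. This shows that the real matrix $[\phi_t(r_ir_j^{-1})]$ is positive. For each $s$, the function $t\mapsto\phi_t(s)$ is real, continuous and multiplicative, with value $1$ at $0$. Hence $\phi_t=\exp(-t\psi)$, where $\psi=-\log\phi_1$ is continuous, $\psi(e)=0$ and $\psi(s^{-1})=\psi(s)$.

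On finitely supported functions $\alpha\colon G\to\mathbb R$ with sum zero, consider the quadratic form
$$\|\alpha\|^2=-\frac12\sum_{r,s}\alpha(r)\alpha(s)\psi(rs^{-1})=\lim_{t\downarrow0}\frac1{2t}\sum_{r,s}\alpha(r)\alpha(s)\phi_t(rs^{-1})\ \ge 0 .$$
Separation and completion give a real Hilbert space $H$. The translations $\delta_r\mapsto\delta_{rg^{-1}}$ define an orthogonal representation $g\mapsto\pi_g$ on $H$. The vectors $b(r)=\delta_r-\delta_e$ are total in $H$ and satisfy
$$\|b(r)-b(s)\|^2=\psi(rs^{-1}),\qquad \pi_g\,b(rg)=b(r)-b(g^{-1}). \tag{3}$$
The first identity shows that $b$ is continuous. The second then shows that $\pi$ is strongly continuous.

**The Gaussian algebra.** Let $S_t$ be the shift to the right by $t$ on $L^2_{\mathbb R}(\mathbb R)$, and put $c_t=1_{(-\infty,t)}-1_{(-\infty,0)}$. For all $t,u\in\mathbb R$,
$$c_{t+u}=c_t+S_tc_u,\qquad \|c_t-c_u\|^2=|t-u|. \tag{4}$$

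Let $K=L^2_{\mathbb R}(\mathbb R)\otimes H$. The continuous function $k\mapsto\exp(-\|k\|^2)$ is positive definite on the additive group $K$: on each finite-dimensional subspace it is the Fourier transform of a Gaussian measure. Let $w$ be its strongly continuous GNS representation, on a Hilbert space $\mathcal H$ with cyclic unit vector $\Omega$. The algebra $A=w(K)''$ is abelian, and its state $\omega=\langle\,\cdot\,\Omega,\Omega\rangle$ satisfies
$$\omega(w(k))=\exp(-\|k\|^2).$$

For an orthogonal operator $O$ on $K$, the map $w(k)\Omega\mapsto w(Ok)\Omega$ preserves inner products, so it extends to a unitary $\Gamma(O)$. Checking on the vectors $w(k)\Omega$ shows that $\Gamma$ is a strongly continuous homomorphism, and that
$$\Gamma(O)\Omega=\Omega,\qquad\Gamma(O)w(k)\Gamma(O)^*=w(Ok).$$

## 4. Proof of the theorem

We work in the type I algebra
$$N=A\,\overline\otimes\,B(L^2(G)),\qquad\text{acting on }\ \mathcal H\otimes L^2(G)=L^2(G;\mathcal H).$$
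The subalgebra $A\otimes1$ is central in $N$. Define
$$E=\omega\otimes\mathrm{id}\colon N\to B(L^2(G)),\qquad \tau=\operatorname{Tr}\circ E=\omega\otimes\operatorname{Tr}.$$
Since $A$ is abelian, $\tau$ is a trace. The normal map $E$ is faithful. Indeed, if $E(x^*x)=0$, then $x$ vanishes on $\Omega\otimes L^2(G)$. As $x$ commutes with $A\otimes1$ and $\Omega$ is cyclic for $A$, we get $x=0$.

The groups $\mathbb R$ and $G$ have commuting weak\* continuous actions on $N$, given by
$$\theta_t=\operatorname{Ad}\big(\Gamma(S_t\otimes1)\otimes1\big),\qquad \gamma_g=\operatorname{Ad}\big(\Gamma(1\otimes\pi_g)\otimes\rho_g\big).$$
Since each $\Gamma(O)$ fixes $\Omega$,
$$E\circ\theta_t=E,\qquad E\circ\gamma_g=\operatorname{Ad}\rho_g\circ E. \tag{5}$$
In particular, both actions preserve $\tau$.

### Step 1. The algebra and its weight

Put
$$M=\{x\in N:\ \gamma_g(x)=x\text{ for all }g\in G\},\qquad J(y)=1\otimes y\quad(y\in\mathrm{VN}(G)).$$
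Since $\mathrm{VN}(G)=\rho(G)'$, the map $J$ takes values in $M$, and (5) gives $E(M)\subset\mathrm{VN}(G)$. As $EJ=\mathrm{id}$, the map $JE$ is a faithful normal conditional expectation of $M$ onto $J(\mathrm{VN}(G))$. Define
$$\varphi_M=\varphi_G\circ E|_M .$$
Then $\varphi_M\circ J=\varphi_G$. By Fact 2, $\varphi_M$ is n.s.f., $J$ intertwines the modular groups, and $E|_M$ is the conditional expectation associated with $J$.

Let $F=1\otimes m_f\in N$. Since $E(FxF)=m_fE(x)m_f$, the Lemma gives
$$\boxed{\ \kappa\,\varphi_M(x)=\tau(FxF)\qquad(x\in M_+).\ } \tag{6}$$

### Step 2. The flow

For $t\in\mathbb R$, define a unitary $D_t$ on $L^2(G;\mathcal H)$ by
$$(D_t\xi)(r)=w\big(c_t\otimes b(r)\big)\,\xi(r).$$
It commutes with $N'=A'\otimes 1$, so it belongs to $N$. By dominated convergence, $t\mapsto D_t$ is strongly continuous.

The operators $\theta_t(D_u)$ and $\gamma_g(D_t)$ multiply $\xi(r)$ by $w(S_tc_u\otimes b(r))$ and by $w(c_t\otimes\pi_gb(rg))$, respectively. So (4) and (3) give
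$$D_{t+u}=D_t\,\theta_t(D_u),\qquad \gamma_g(D_t)=\big(w(-c_t\otimes b(g^{-1}))\otimes1\big)\,D_t .$$
By the first identity,
$$U_t=\operatorname{Ad}D_t\circ\theta_t$$
is a one-parameter group of automorphisms of $N$. It is weak\* continuous, being implemented by strongly continuous unitaries. By the second identity, $\gamma_g(D_t)$ and $D_t$ differ by a central unitary. Hence $U_t$ commutes with every $\gamma_g$, and $(U_t)$ restricts to a group of automorphisms of $M$.

On $N$, the map $U_t$ preserves the trace $\tau$ and fixes $F$. By (6), for $x\in M_+$,
$$\kappa\,\varphi_M(U_t(x))=\tau\big(U_t(FxF)\big)=\tau(FxF)=\kappa\,\varphi_M(x).$$

### Step 3. The dilation identity

We have $U_tJ(\lambda_s)=D_t(1\otimes\lambda_s)D_t^*$. This operator sends $\Omega\otimes\eta$ to the function
$$r\longmapsto \eta(s^{-1}r)\;w\big(c_t\otimes(b(r)-b(s^{-1}r))\big)\Omega .$$
By (3) and (4), the argument of $w$ has squared norm $|t|\psi(s)$ for every $r$. Taking the inner product with $\Omega$ gives
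$$EU_tJ(\lambda_s)=\exp(-|t|\psi(s))\,\lambda_s=T_{|t|}(\lambda_s).$$
Both maps are normal and the $\lambda_s$ span a weak\* dense subspace. Therefore $EU_tJ=T_{|t|}$. Only assertions 1–3 remain.

### Step 4. Unimodular and discrete groups

Suppose $G$ is unimodular. Let $(\eta_j)$ be an orthonormal basis of $L^2(G)$, and for $z\in N$ put
$$\|z\|_\tau^2=\tau(z^*z)=\sum_j\|z(\Omega\otimes\eta_j)\|^2\in[0,\infty].$$
The operator $F_g=\gamma_g(F)$ is multiplication by $r\mapsto f(rg)$, and $\int_G f(rg)^2\,dg=\kappa$ for every $r$. By Tonelli's theorem, $\int_G\|F_g\xi\|^2dg=\kappa\|\xi\|^2$ for all $\xi\in L^2(G;\mathcal H)$.

Given $x\in M$, apply this to $\xi=xF(\Omega\otimes\eta_j)$ and sum over $j$. The terms are nonnegative continuous functions of $g$, so the sum and the Haar integral commute even if the basis is uncountable [8, Proposition 7.12]. With (6) we obtain
$$\int_G\|F_g\,x\,F\|_\tau^2\,dg=\kappa\,\|xF\|_\tau^2=\kappa^2\varphi_M(x^*x). \tag{7}$$
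Now $\|\cdot\|_\tau$ is invariant under adjoints and under $\gamma_{g^{-1}}$, and $\gamma_{g^{-1}}(x)=x$. Hence
$$\|F_g\,x^*F\|_\tau=\|F\,x\,F_g\|_\tau=\|F_{g^{-1}}\,x\,F\|_\tau .$$
Haar measure is invariant under inversion, so (7) gives $\varphi_M(xx^*)=\varphi_M(x^*x)$. Thus $\varphi_M$ is a trace.

If $G$ is discrete, then it is unimodular and $\varphi_M(1)=\varphi_G(1)<\infty$.

### Step 5. Amenable groups

Let $\mathfrak m$ be a left invariant mean on $C_b(G)$. Define a contraction $P\colon N\to N$ by
$$\chi(Px)=\mathfrak m\big(g\mapsto\chi(\gamma_g(x))\big)\qquad(\chi\in N_*).$$
It fixes $M$ pointwise, and left invariance gives $\gamma_g\circ P=P$ for all $g$. So $P$ is a norm-one projection of $N$ onto $M$. By Fact 3, $N$ is injective. Hence so is $M$. ∎

**Remark.** By the commutation theorem for crossed products [13, §X.1], $M$ is the crossed product of $A$ by $G$. Up to a sign convention, the dilation is therefore the same as that of [2]. This identification is not used in the proof.
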